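\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\hol}{\mathit{hol}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\artanh}{\operatorname{artanh}}
\begin{document}
\title{On the discreteness of surface group representations satisfying Bowditch's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A representation of a closed surface group into $\psl$ satisfies Bowditch's condition if the translation lengths of simple closed curves are comparable to their hyperbolic lengths. Such representations are conjectured to be quasifuchsian. We prove this, in every genus, for those whose equivariant minimal surfaces all locally minimize area, and in particular for those with a unique minimal surface. In general we show that a mod $2$ count of surfaces decides whether the representation is quasifuchsian. The main tool is a compactness theorem for hyperbolic metrics on $S\times[0,1]$ with boundary of constant mean curvature, which does not require discrete holonomy.
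\end{abstract}

\section{Introduction}

This paper concerns the problem of recognizing quasifuchsian groups, among all holonomies of projective structures, from their simple closed curves.

Let $S$ be a closed oriented surface of genus $g\ge2$. Let $R(S)$ be the space of conjugacy classes of representations $\rho:\pi_1(S)\to\psl$, and let $\QF\subset R(S)$ be quasifuchsian space. Goldman \cite{Go1} classified the projective structures with holonomy in $\QF$ by grafting. Ito \cite{It} extended the classification to boundary $b$-groups, where the graftings that survive are determined by the simple closed curves that have become parabolic. More generally, by the work of Thurston and Bonahon \cite{Bo}, a discrete faithful representation can fail to be quasifuchsian only because some simple closed curves are too short. One would like to know whether discreteness and faithfulness have to be assumed here.

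Fix a hyperbolic structure $X_0$ on $S$. We say that $\rho$ satisfies \emph{Bowditch's condition} if there is $k>0$ such that
\begin{equation}\label{B}
\ell_\rho(c)\ge k\,l_{X_0}(c)\qquad\text{for every essential simple closed curve }c,
\end{equation}
where $\ell_\rho(c)$ is the translation length of $\rho(c)$ in $\HH$. The closed surface version of Bowditch's conjecture \cite{Bow} asserts that \eqref{B} characterizes $\QF$. It is closely tied to the question whether $\QF$ is the largest domain of discontinuity for the mapping class group; see \cite{Go2,CMS}. Bowditch's original conjecture, for the once-punctured torus, was recently proved by Tan, Zhang and Zhang \cite{TZZ}, using computer-assisted estimates in the Farey tree. The analogous statement fails in higher rank \cite{TW}. See \cite{RA} for $\mathrm{PU}(2,1)$ and \cite{Li,Wa} for related questions in $\mathrm{PSL}_2(\mathbb R)$.

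We approach the closed case through minimal surfaces. A \emph{minimal surface} for $\rho$ is a $\rho$-equivariant minimal immersion $\widetilde S\to\HH$. Uhlenbeck \cite{Uh} showed that $\rho$ is quasifuchsian if it has a minimal surface with principal curvatures in $(-1,1)$. Our results involve no bound on curvature. A \emph{slab} for $\rho$ is a hyperbolic structure on $S\times[0,1]$, with smooth boundary, whose holonomy is $\rho$ (see \S3). The main result of the paper is the following; it is proved in \S5.2.

\begin{theorem}\label{main}
Suppose that $\rho$ satisfies Bowditch's condition, and let $f$ be a minimal surface for $\rho$ which locally minimizes area. Then at least one of the following holds.
\begin{enumerate}
\item $\rho$ is quasifuchsian, and $f$ descends to an embedding of $S$ into the quotient $3$-manifold.
\item There is a slab bounded by $f$ and by a minimal surface which does not locally minimize area.
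\end{enumerate}
\end{theorem}

A surface $f$ as in the theorem always exists (Proposition \ref{least}), so we obtain

\begin{corollary}\label{unique}
Suppose that $\rho$ satisfies Bowditch's condition and that every minimal surface for $\rho$ locally minimizes area. Then $\rho$ is quasifuchsian. This applies in particular if $\rho$ has only one minimal surface.
\end{corollary}

With no hypothesis on minimal surfaces, we attach to each $\rho$ satisfying \eqref{B} a degree $d(\rho)\in\mathbb Z/2$, and show that $\rho$ is quasifuchsian if and only if $d(\rho)=1$ (Theorem \ref{degree}). When there are no Jacobi fields, this takes the following form.

\begin{theorem}\label{parity}
Suppose that $\rho$ satisfies Bowditch's condition and that its minimal surfaces are nondegenerate. Let $s$ be the number of stable minimal surfaces, and let $p$ be the number of pairs of minimal surfaces which bound a slab. Then $s$ and $p$ are finite, and $\rho$ is quasifuchsian if and only if $s+p$ is odd.
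\end{theorem}

Since $\rho$ is not known to be discrete, there is no ambient $3$-manifold in which to place barriers or to cut and paste, as in \cite{FHS}. We build the manifold instead, by inflating a thin slab through slabs whose boundary has constant mean curvature $H$. As $H\to1$ the width of the slab tends to infinity, and this forces discreteness (\S3). The danger is that the boundary acquires a branch point on the way. We show in \S4 that a surface which bounds a slab cannot do so. A degree argument (\S5) then shows that the inflation can fail only by returning to $H=0$.

Degree theory for minimal and constant mean curvature surfaces is developed in \cite{Wh,RS}. The use of an immersed filling to obtain compactness is familiar for Alexandrov embedded surfaces in $\mathbb R^3$; see \cite{KK}. The width estimate is due to Kasue \cite{Ka}, and one step in \S4.2 is a variant of the strong half-space theorem \cite{HM,Ro}.

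\begin{remark}
We do not prove the full conjecture. By Theorem \ref{degree} it is equivalent to the assertion that $d(\rho)=1$ whenever \eqref{B} holds, and we do not know how to prove this in general.
\end{remark}

\section{Preliminaries}

\subsection{Bowditch's condition}
Quasifuchsian representations satisfy \eqref{B}, with $k$ uniform on compact subsets of $\QF$, because their orbit maps are quasi-isometric embeddings.

\begin{lemma}\label{basic}
Suppose that $\rho$ satisfies \eqref{B}. Then $\rho$ is non-elementary. If $\rho$ is discrete and faithful, it is quasifuchsian.
\end{lemma}
\begin{proof}
Let $a,b$ be standard generators of a handle of $S$. The curves $a$, $b$ and $[a,b]$ are simple and essential, so their images are loxodromic. This is impossible in an elementary group.

By \cite{Bo}, a Kleinian closed surface group which is not quasifuchsian has a parabolic simple closed curve or a simply degenerate end. In the second case infinitely many simple closed curves have bounded translation length. Both cases contradict \eqref{B}.
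\end{proof}

Let $T(S)$ be Teichm\"uller space. We fix a smooth family $\sigma_X$ of hyperbolic metrics on $S$ representing the points $X\in T(S)$. The \emph{energy} of an equivariant map $f:\widetilde S\to\HH$ with respect to $X$ is $\frac12\int_S|df|^2$. It equals the area when $f$ is conformal. The following is a standard argument; compare \cite{GW}.

\begin{lemma}\label{proper}
Suppose that $\rho$ satisfies \eqref{B}. For each $E$, the set of $X\in T(S)$ admitting an equivariant map of energy at most $E$ is relatively compact.
\end{lemma}
\begin{proof}
The conformal metric $|df|^2\sigma_X$ has area at most $2E$ and dominates the pull-back of the metric of $\HH$. Hence the extremal length of a simple closed curve satisfies $\Ext_X(c)\ge k^2l_{X_0}(c)^2/2E$. The ratio $l_{X_0}^2/\Ext_{X_0}$ extends to a positive continuous function on the compact space of projective measured laminations. Thus $\Ext_{X_0}(c)/\Ext_X(c)$ is bounded above, and Kerckhoff's formula \cite{Ke} bounds the distance from $X_0$ to $X$.
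\end{proof}

\subsection{Equivariant surfaces}
A \emph{surface} for $\rho$ is a smooth $\rho$-equivariant immersion $f:\widetilde S\to\HH$. We identify two surfaces if they differ by the equivariant lift of a diffeomorphism of $S$ isotopic to the identity. Let $\nu$ be the unit normal determined by the orientations, $A=\nabla\nu$ the shape operator, $A_0$ its trace-free part, and $H=\frac12\operatorname{tr}A$ the mean curvature. Under a normal variation $u\nu$, the area changes at the rate $\int 2Hu$, and $2H$ changes at the rate $-Lu$, where
\[
L=\Delta+|A|^2-2 .
\]
A surface of constant mean curvature is \emph{stable} if $L\le0$, and \emph{nondegenerate} if $\ker L=0$. A surface \emph{locally minimizes area} if no surface sufficiently close to it in the smooth topology has smaller area. It is then minimal and stable.

Suppose that $|H|\le1-\eta$ with $\eta>0$. The Gauss equation $K=-1+H^2-\frac12|A_0|^2$ and the Gauss--Bonnet theorem give
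\begin{equation}\label{GB}
K\le-\eta,\qquad \mathrm{Area}\le\frac{2\pi|\chi(S)|}{\eta},\qquad \int_S|A_0|^2\le4\pi|\chi(S)| .
\end{equation}
A shortest essential loop is simple. Hence \eqref{B} gives a positive lower bound for the systole of the induced metric, independent of the surface.

\begin{lemma}\label{converge}
Suppose that $\rho$ satisfies \eqref{B}. Let $f_n$ be surfaces of constant mean curvature $H_n$, with $|H_n|\le1-\eta$, parametrized conformally with respect to $\sigma_{X_n}$. After passing to a subsequence, $X_n$ converges, and the maps $f_n$ are uniformly Lipschitz and bounded on compact sets. If in addition $|A|$ is uniformly bounded, a subsequence converges smoothly to a surface.
\end{lemma}
\begin{proof}
By \eqref{GB} and Lemma \ref{proper}, we may assume that $X_n$ converges. Write the induced metric as $e^{2u_n}\sigma_{X_n}$. The Ahlfors--Schwarz lemma gives $e^{2u_n}\le1/\eta$, which is the Lipschitz bound. Since $\rho$ is non-elementary, the set of points of $\HH$ moved a bounded distance by all generators is bounded. So $f_n$ is bounded on compact sets.

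If $|A|$ is bounded, then so is $\Delta u_n=-1-Ke^{2u_n}$. The area is bounded below by Gauss--Bonnet, so $\max u_n$ is bounded below. Harnack's inequality then bounds $u_n$ below. Elliptic regularity for the equation of conformal maps with mean curvature $H_n$ gives smooth subconvergence, and the limit is an immersion.
\end{proof}

The same proof applies when the representation varies in a compact subset of $\QF$.

\subsection{Surfaces of least area}
\begin{proposition}\label{least}
If $\rho$ satisfies \eqref{B}, there is a surface of least area for $\rho$.
\end{proposition}
\begin{proof}
For each $X$ there is a unique equivariant harmonic map \cite{Do,Co}. Its energy is a continuous function on $T(S)$, proper by Lemma \ref{proper}. Let $\mathcal M$ be the non-empty compact set on which this function is minimal. For $X\in\mathcal M$, the harmonic map is conformal and has least area among equivariant maps \cite{SU,SY}. By the theorem of Osserman and Gulliver \cite{Os,Gu}, its branch points are false. That is, near a branch point it has the form $f'(z^m)$, where $m\ge2$ and $f'$ is a conformal embedding of a disc.

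Embed $T(S)$ holomorphically in $\mathbb C^{3g-3}$, and choose $X\in\mathcal M$ of largest Euclidean norm. Suppose that its harmonic map has a branch point. We move the branch point by a Schiffer variation. Remove a disc about $z=0$ and glue in a disc with coordinate $\zeta$, using the relation $\zeta^m+\varepsilon=z^m$ on an annulus. Extend the map over the new disc by $f'(\zeta^m+\varepsilon)$. This gives a holomorphic family $X_\varepsilon$, with conformal harmonic maps of the same area. Hence $X_\varepsilon\in\mathcal M$.

The family is not constant. Indeed, the harmonic map of $X_\varepsilon$ has $f'(\varepsilon)$ as a branch value, whereas a single map has only countably many branch values. This contradicts the maximum principle for the norm. So the harmonic map of $X$ is an immersion.
\end{proof}

\section{Slabs}

\subsection{Definition and width}
\begin{definition}[Slab]
A \emph{slab} for $\rho$ is a smooth, orientation preserving, $\rho$-equivariant immersion $F:\widetilde S\times[0,1]\to\HH$. We also use the word for $N=S\times[0,1]$ with the induced hyperbolic metric. Its \emph{bottom} and \emph{top} are the surfaces $f^-=F(\cdot,0)$ and $f^+=F(\cdot,1)$. We say that $(f^-,f^+)$ \emph{bounds a slab}, or that $f^+$ \emph{lies above} $f^-$. For $a,b\in[0,1)$, the slab has \emph{type} $(a,b)$ if $f^-$ and $f^+$ have constant mean curvatures $-a$ and $b$.
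\end{definition}

In a slab of type $(a,b)$ the boundary has non-negative mean curvature with respect to the outward normal. Bounding a slab is an open condition on a pair of surfaces. If $f_2$ lies above $f_1$ and $f_1$ lies above $f_0$, we can stack the two slabs, so $f_2$ lies above $f_0$.

For two surfaces $f,f'$, let $V(f,f')$ be the integral over $S\times[0,1]$ of the pull-back of the volume form under an equivariant homotopy from $f$ to $f'$. By Stokes' theorem and the contractibility of $\HH$, this does not depend on the homotopy. The function $V$ is continuous and additive. If $(f,f')$ bounds a slab, then $V(f,f')$ is its volume, and so is positive.

\begin{lemma}[Kasue \cite{Ka}]\label{width}
In a slab of type $(a,b)$, the distance $D$ between the top and the bottom is at least $\artanh a+\artanh b$.
\end{lemma}
\begin{proof}
Take a shortest segment from the top to the bottom. Let $h(t)$ be the mean curvature, in the direction of travel, of the surface parallel to the top at distance $t$ along this segment. If $A_t$ is its shape operator, then
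\[
h'=1-\tfrac12|A_t|^2\le1-h^2,\qquad h(0)=-b .
\]
Hence $h(t)\le\tanh(t-\artanh b)$. The corresponding function for the bottom satisfies $\tilde h(t)\le\tanh(t-\artanh a)$. The sum of the distances to the two boundary components is minimal along the segment. Therefore $h(t)+\tilde h(D-t)\ge0$ for $0<t<D$, and the result follows.
\end{proof}

In a flat manifold the equation is $h'=-\frac12|A_t|^2$. The same argument then shows that $A=0$ at the ends of a shortest segment between two minimal boundary components.

\subsection{Wide slabs and discreteness}
\begin{proposition}\label{wide}
Suppose that $\rho$ satisfies \eqref{B}. Suppose that there are slabs $N_n$ in which the level $S\times\{1/2\}$ is a minimal surface $f_n$ at distance $R_n\to\infty$ from $\partial N_n$. Then $\rho$ is quasifuchsian. If $f_n=f$ for all $n$, then $f$ descends to an embedding into $\HH/\rho(\pi_1(S))$.
\end{proposition}
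\begin{proof}
Parametrize $f_n$ as in Lemma \ref{converge}, and regard $\widetilde S$ as the middle level of the universal cover $\widetilde N_n$. Fix $x\in\widetilde S$. We may assume that $z_n=f_n(x)$ converges.

Let $B_n\subset\widetilde N_n$ be the open ball of radius $R_n$ about $x$. Every point of $B_n$ is joined to $x$ by a geodesic, and the developing map $F_n$ takes geodesics to geodesics. Hence $F_n$ is injective on $B_n$ and preserves distances from $x$. Since the $f_n$ are uniformly Lipschitz, each point of $\widetilde S$ lies in $B_n$ for all large $n$. If $\rho(\gamma)=1$, it follows that $\gamma x=x$. Thus $\rho$ is faithful.

Suppose that $\rho$ is not discrete. Choose a Zassenhaus neighborhood $\Omega$ of the identity in $\psl$. Thus $\Omega$ is closed under inverses and commutators, and iterated commutators of its elements tend uniformly to the identity as their weight grows. We may assume that $\Omega$ contains no involution and that its elements move every $z_n$ by less than $1$.

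Choose $\gamma\ne1$ such that $\rho(T)\subset\Omega$, where $T$ consists of $\gamma$ and its conjugates by a finite set of generators. Fix $n$ with $R_n>4$ and $Tx\subset B_n$. The elements of $T$ then move $x$ by less than $1$ in $\widetilde N_n$, and we claim that so do their iterated commutators. Indeed, if $\alpha$ and $\beta$ have this property and have images in $\Omega$, then $[\alpha,\beta]x\in B_n$. Hence the displacement of $[\alpha,\beta]$ at $x$ equals that of $\rho([\alpha,\beta])\in\Omega$ at $z_n$.

The deck group acts properly on $\widetilde N_n$, so these commutators form a finite set. Those of large weight are therefore trivial, and $\rho(T)$ generates a nilpotent group. In a nilpotent subgroup of $\psl$, all non-trivial elements other than involutions have the same fixed points. Hence every generator preserves the fixed point set of $\rho(\gamma)$, and $\rho$ is elementary. This contradicts Lemma \ref{basic}. So $\rho$ is discrete, and it is quasifuchsian by the same lemma.

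Finally, suppose that $f_n=f$ and that $f(y)=\rho(\gamma)f(y')$. For large $n$ both $y$ and $\gamma y'$ lie in $B_n$, so $y=\gamma y'$.
\end{proof}

\section{Compactness}

This section is devoted to the following theorem.

\begin{theorem}[Compactness]\label{compact}
Suppose that $\rho$ satisfies \eqref{B}. Let $N_n$ be slabs of type $(a_n,b_n)$ with $a_n,b_n\le1-\eta$ for some $\eta>0$. After passing to a subsequence, their bottoms and tops converge smoothly to surfaces $f^-$ and $f^+$, and either
\begin{enumerate}
\item[(i)] $(f^-,f^+)$ bounds a slab, or
\item[(ii)] $f^-=f^+$ is a stable minimal surface.
\end{enumerate}
The same holds if $N_n$ is a slab for $\rho_n$, where $\rho_n\to\rho$ in $\QF$.
\end{theorem}

\subsection{Thin parts}
Let $W$ be the universal cover of a slab of some type $(a,b)$, with its metric multiplied by a constant $\ge1$. Let $F$ be the developing map into the correspondingly rescaled $\HH$. Suppose that $|A|\le C$ on $\partial W$.

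A shortest path in $W$ is of class $C^{1,1}$ and has curvature at most $C$ \cite{ABB}. Hence there is $r=r(C)>0$ such that
\begin{equation}\label{inj}
d(F(x),F(y))\ge\tfrac12\,d_W(x,y)\qquad\text{whenever }d_W(x,y)\le10r .
\end{equation}
After decreasing $r$, each intrinsic disc of radius $4r$ in $\partial W$ is a graph of small slope. Its derivatives of all orders are uniformly bounded, because the mean curvature is constant. We call an intrinsic disc of radius $r$ a \emph{sheet}.

By \eqref{inj}, disjoint sheets whose centers are within distance $r$ in $W$ have disjoint images. Since their curvature is bounded, their tangent planes become parallel as the distance between the centers tends to zero. Each is then a normal graph over a disc of definite size in the other.

For $x\in\partial W$, let $\tau(x)\in(0,\infty]$ be the time at which the inward normal geodesic from $x$ first returns to $\partial W$.

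\begin{lemma}\label{thin}
Let $W_n$ be as above, with the same constant $C$, and let $x_n\in\partial W_n$ satisfy $\tau(x_n)\to0$.
\begin{enumerate}
\item For every $R$, on the boundary points within distance $R$ of $x_n$ in $W_n$, the function $\tau$ is smooth for large $n$ and tends to $0$ with all its derivatives.
\item If the boundary components through $x_n$ converge to a pointed surface $M$, then $M$ carries a positive function $v$ with $Lv\le0$. Here $L$ is the Jacobi operator of $M$ in the limiting space form.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_n$ be the sheet centered at $x_n$, and let $Q_n$ be the sheet centered at the return point. They are disjoint. Hence $Q_n$ is the inward normal graph of a positive function $v_n$ over a disc of definite size in $P_n$, with $v_n(x_n)=\tau(x_n)$.

The outward normals of the two sheets are nearly opposite. If $h_n,h_n'\ge0$ are their outward mean curvatures, subtracting the two mean curvature equations gives
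\[
L_nv_n=-c_n,\qquad c_n=2(h_n+h_n')\ge0 .
\]
Here $L_n$ is a linear, uniformly elliptic operator with bounded smooth coefficients. It approaches the Jacobi operator of $P_n$ when $v_n\to0$ smoothly.

On a small disc, compare $v_n$ with $c_n\psi_n$, where $L_n\psi_n=-1$ and $\psi_n$ vanishes on the boundary. This shows that $c_n=O(v_n(x_n))$. By the Harnack and Schauder estimates, $v_n/v_n(x_n)$ is bounded above and below on a smaller disc, and its derivatives are bounded there.

We have $\tau=v_n$ on a disc of definite size. For otherwise a third sheet would enter the thin region between $P_n$ and $Q_n$. Being disjoint from both, it would be a graph lying between them, and so would cross the normal segment from $x_n$ before time $\tau(x_n)$.

We now repeat the argument along chains of discs. It follows that the estimates hold on any intrinsic ball of fixed radius about $x_n$. A path in $W_n$ of bounded length starting at $x_n$ stays in the union of the short normal segments over such a ball. The opposite sheets are thin too, by symmetry. This proves (1). For (2), take a limit of $\tau/\tau(x_n)$.
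\end{proof}

\subsection{Curvature estimate}
\begin{proposition}\label{curv}
In the situation of Theorem \ref{compact}, $|A|$ is uniformly bounded on $\partial N_n$.
\end{proposition}
\begin{proof}
Suppose that $\lambda_n=\max_{\partial N_n}|A|\to\infty$. Let $W_n$ be the universal cover of $N_n$ with lengths multiplied by $\lambda_n$. Then $|A|\le1$ on $\partial W_n$, with equality at some point $x_n$.

By \eqref{GB}, the boundary component through $x_n$ is a complete plane of negative curvature. Hence a subsequence converges to a complete, simply connected, immersed minimal surface $M$ in $\mathbb R^3$, with $|A|=1$ at the base point. The systoles are bounded below before rescaling, so rescaled balls of any fixed radius embed in $S$ for large $n$. By \eqref{GB} again, $M$ has finite total curvature.

We use the classical structure of such surfaces \cite{JM}. The surface $M$ is conformally $\mathbb C$, so superharmonic functions on $M$ which are bounded below are constant. Its normal has a limit at infinity. Outside a compact set, $M$ is an $m$-sheeted graph of sublinear growth over the exterior of a disc in the plane orthogonal to this limit. We will show that $M$ is flat, which is a contradiction.

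\smallskip
\emph{Step 1: the manifolds $W_n$ do not collapse.}
If $\tau(x_n)\to0$ along a subsequence, Lemma \ref{thin} gives $v>0$ on $M$ with $\Delta v+|A|^2v\le0$. Then $v$ is superharmonic, hence constant, and $A=0$.

So we may assume that $\tau(x_n)$ is bounded below. By Lemma \ref{thin}(1), $\tau$ is then bounded below on the boundary points within any fixed distance of $x_n$. Together with \eqref{inj}, this shows that a subsequence of $(W_n,x_n)$ converges smoothly to a complete connected flat manifold $W$ with minimal boundary. It comes with a local isometry $F:W\to\mathbb R^3$ satisfying \eqref{inj}. We have $|A|\le1$ on $\partial W$, and $M$ is a component of $\partial W$.

\smallskip
\emph{Step 2: the case $\partial W\ne M$.}
Put $M'=\partial W\setminus M$. For $x\in M$ let $w(x)=d_W(x,M')$, and let $D=\inf w$.

We claim that there is $\varepsilon>0$ with the following property: if $w(x)<D+\varepsilon$, a shortest path from $x$ to $M'$ is nowhere tangent to $M$. It is then a straight segment, transverse to $M$ at $x$, which meets $\partial W$ only at its ends.

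To see this, fix a small constant $t>0$, depending only on $r$, and suppose that the path is tangent to $M$ at $x'$. If the remaining length is at most $t$, then the sheet of $M'$ at the endpoint is orthogonal to the path, and hence nearly orthogonal to the sheet at $x'$. This is impossible for disjoint sheets. If the remaining length exceeds $t$, move a distance $t$ along $M$ from $x'$ in the direction of the path. By \eqref{inj} the point reached is within $O(t^2)$ of the path, so $w$ has dropped by at least $t/2$. This is impossible if $\varepsilon<t/2$, and the claim follows.

Now let $w(x)<D+\varepsilon$. Let $\pm\kappa$, with $0\le\kappa\le1$, be the principal curvatures of $M'$ at a nearest point. Minimality of the segment gives $w(x)\kappa\le1$. If the inequality is strict, the distance $\bar w$ to a small piece of $M'$ is smooth near $x$, and touches $w$ from above at $x$. The ambient Hessian of $\bar w$ has eigenvalue $0$ along the segment, and its other eigenvalues are
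\[
-\frac{\kappa}{1-w\kappa}\le-\kappa,\qquad \frac{\kappa}{1+w\kappa}\le\kappa .
\]
Let $\nu_1,\nu_2$ be the components of the normal of $M$ in these two eigendirections. Then $\nu_1^2+\nu_2^2=|\nabla^M\bar w|^2$. As $M$ is minimal, at $x$ we have
\[
\Delta_M\bar w\le-\kappa(1-\nu_1^2)+\kappa(1-\nu_2^2)\le|\nabla^M\bar w|^2 .
\]
If $w(x)\kappa=1$, we first bend the piece of $M'$ slightly out of $W$, and obtain the same inequality with an arbitrarily small error.

Thus $-e^{-w}$ is superharmonic in the barrier sense on $\{w<D+\varepsilon\}$. It follows that $\min(-e^{-w},-e^{-D-\varepsilon})$ is a bounded superharmonic function on $M$. It is constant, so $w\equiv D$. Every point of $M$ is therefore an end of a shortest segment between $M$ and $M'$. By the observation after Lemma \ref{width}, $M$ is flat.

\smallskip
\emph{Step 3: the case $\partial W=M$.}
Choose coordinates so that the inward normal of $M$ tends to the upward vertical at infinity. For large $R$, the part of $F(M)$ over the horizontal disc of radius $R$ lies below height $R$. The part of $M$ over the boundary circle is a closed curve $\Gamma$ which covers the circle $m$ times. Along $\Gamma$ the inward normal points upwards.

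A path in $\mathbb R^3$ can be lifted to $W$ until the lift meets $\partial W$. The upward vertical ray from a point of $\Gamma$ could meet $\partial W$ again only on $\Gamma$. But an upward path cannot reach $\Gamma$ from the interior of $W$. So these rays lift for all time. The lifts are disjoint, since each can be traced backwards to its starting point. Their points at height $R$ form an embedded circle $\Gamma'\subset W$. This circle covers $m$ times the boundary of the horizontal disc $\Pi$ of radius $R$ at height $R$.

Since $\Pi$ misses $F(\partial W)$, the map $F^{-1}(\Pi)\to\Pi$ is a covering, and hence is trivial. Therefore $m=1$. So $M$ has the area growth of a plane, and it is flat by the monotonicity formula.
\end{proof}

\subsection{Proof of Theorem \ref{compact}}
By Proposition \ref{curv} and Lemma \ref{converge}, we may assume that the boundary surfaces $f_n^\pm$ converge smoothly to surfaces $f^\pm$. Passing to a further subsequence, there are two cases.

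Suppose first that $\tau$ is bounded below on $\partial N_n$. Then $\partial N_n$ has an embedded normal collar of some width $\delta>0$, independent of $n$. Indeed, two short normal segments starting on one graph do not meet. If two starting on disjoint sheets meet, the sheets are nearly parallel and $\tau$ is small.

Attach an outer normal collar of width $\delta$ to $N_n$, decreasing $\delta$ if necessary. For large $n$ the surfaces $f^\pm$ are normal graphs over $f_n^\pm$ of height less than $\delta/2$. The region between these graphs is a slab, so (i) holds. When $\rho_n\to\rho$ in $\QF$, we regard the quotient manifolds as a single manifold $S\times\mathbb R$, with metrics converging smoothly on compact sets. A slab is then simply an immersion of $S\times[0,1]$ into this manifold, and the same argument applies.

Suppose next that $\min\tau\to0$. By Lemma \ref{thin}, $\tau$ is smooth and tends to $0$ on a whole component of $\partial N_n$. The normal exponential map from $\{(x,t):0\le t\le\tau(x)\}$ to $N_n$ is then a local diffeomorphism of compact manifolds with boundary, and so is onto. Thus the normal segments end on the other boundary component. The return map is nearly an isometry and is homotopic to the identity of $S$. In the limit $f^-=f^+$.

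The mean curvature of this surface is both $-\lim a_n$ and $\lim b_n$, so it is minimal. By Lemma \ref{thin}(2) there is a positive function $v$ with $Lv\le0$; it descends to $S$, since $\tau$ does. So the surface is stable, and (ii) holds. \qed

\section{Parity}

Throughout this section $\rho$ satisfies \eqref{B}.

\subsection{The mod $2$ degree}
We use the degree for Fredholm maps in the following form \cite{Sm,ET}. Let $G_t$, $t\in[0,1]$, be a smooth family of Fredholm maps of index $0$ from a Hilbert manifold to a Hilbert space. Let $Z$ be a compact, relatively open subset of $\{(y,t):G_t(y)=0\}$. Then the slices $Z_t$ have a degree in $\mathbb Z/2$, which is independent of $t$. If the zeros in $Z_t$ are nondegenerate, the degree is the parity of their number. In particular, if the degree is $1$ then every $Z_t$ is non-empty.

Let $\mathcal E$ be the Hilbert manifold of $\rho$-equivariant maps of Sobolev class $W^{4,2}$. For $(f,X)\in\mathcal E\times T(S)$, let $\Delta_Xf$ be the tension field. Let $n_X(f)=df(e_1)\times df(e_2)$, where $(e_1,e_2)$ is an oriented orthonormal frame for $\sigma_X$. Let $q_X(f)$ be the Hopf differential, and let $P_X$ be the orthogonal projection onto holomorphic quadratic differentials. Set
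\[
G_H(f,X)=\bigl(\Delta_Xf+2H\,n_X(f),\ P_Xq_X(f)\bigr).
\]
We trivialize the target by parallel transport from a reference map, together with a trivialization of the cotangent bundle of $T(S)$. The first component is a semilinear elliptic operator whose principal part is the Laplacian. The second takes values in a space of the same dimension as $T(S)$. Hence $G_H$ is Fredholm of index $0$.

Since $n_X(f)$ is orthogonal to the image of $df$, the first component of $G_H$ determines $\bar\partial q_X(f)$, which vanishes when that component does. So at a zero of $G_H$ the map $f$ is conformal. The zeros at which $f$ is an immersion therefore correspond bijectively to the surfaces of constant mean curvature $H$.

A nondegenerate surface gives a nondegenerate zero. Indeed, by the same reasoning a vector $(\dot f,\dot X)$ in the kernel of $dG_H$ preserves conformality and mean curvature to first order. The normal part of $\dot f$ then lies in $\ker L=0$, so $\dot f$ is a reparametrization by a vector field on $S$. This forces $\dot X=0$. The vector field is then holomorphic, and hence zero.

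\subsection{Inflating a minimal surface}
The next lemma is standard; compare \cite{BBN}.

\begin{lemma}\label{family}
Let $f$ be a stable minimal surface. There is a smooth family of surfaces $f_t$, for $t$ near $0$, with $f_0=f$, with positive normal speed, and with constant mean curvature $H(t)$. It contains every surface of constant mean curvature sufficiently close to $f$. If $H'(t)\ne0$, then $f_t$ is nondegenerate.
\end{lemma}
\begin{proof}
Send a small function $u$ to the pair consisting of $\int u$ and the mean curvature of its normal graph modulo constants. The derivative at $0$ is Fredholm of index $0$. If $u$ is in its kernel, then $Lu$ is constant and $\int u=0$, so $\int uLu=0$. By stability, $u$ is a multiple of the positive first eigenfunction, and hence $u=0$. The inverse function theorem gives the family, parametrized by $t=\int u$.

Its initial speed $u$ has $Lu$ constant and $\int u=1$. Thus $u$ is a multiple of the first eigenfunction if the first eigenvalue is $0$, and a multiple of $(-L)^{-1}1$ otherwise. In both cases $u>0$. Finally, the derivative above remains invertible along the family. So a Jacobi field of $f_t$ is a multiple of the normal speed, and can be non-zero only if $H'(t)=0$.
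\end{proof}

\begin{proposition}\label{inflate}
Suppose that $f$ locally minimizes area and that no minimal surface lies above $f$. Then for every $H\in(0,1)$ there is a slab of type $(0,H)$ with bottom $f$.
\end{proposition}
\begin{proof}
Let $Z_H$ be the set of surfaces of constant mean curvature $H$ which lie above $f$. The union of the sets $Z_H\times\{H\}$ is relatively open in the zero set of the family $G_H$. By Theorem \ref{compact} it is compact over each compact subinterval of $(0,1)$, since (ii) cannot occur there. So the degree of $Z_H$ is independent of $H$, and it suffices to show that it is $1$ for some $H$.

Let $f_t$ be as in Lemma \ref{family}. For small $t>0$ the surface $f_t$ lies above $f$, so $H(t)\ne0$. The derivative of the area of $f_t$ has the sign of $H(t)$. Since $f$ locally minimizes area, $H(t)>0$ on some interval $(0,t_0]$.

By Theorem \ref{compact} and the hypothesis on $f$, the elements of $Z_H$ converge to $f$ as $H\to0$. Thus for small $H$ they have the form $f_t$ with $|t|<t_0$, and $t>0$ because $V(f,f_t)>0$. Choose such an $H$ which is less than $H(t_0)$ and is a regular value of $t\mapsto H(t)$. Then
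\[
Z_H=\{f_t:0<t<t_0,\ H(t)=H\}.
\]
This set has an odd number of elements, all of them nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the set consisting of $f$ and all the minimal surfaces above $f$. It is compact by Theorem \ref{compact}. Let $f^+$ be an element maximizing $V(f,\cdot)$. No minimal surface lies above $f^+$, since stacking would produce an element with a larger value of $V$. In the same way we find a minimal surface $f^-$, equal to $f$ or lying below it, with no minimal surface below $f^-$.

If one of $f^\pm$ does not locally minimize area, it is different from $f$, and (2) holds. Otherwise, apply Proposition \ref{inflate} to $f^+$, and its mirror image to $f^-$. For every $H\in(0,1)$ we obtain a slab of type $(0,H)$ with bottom $f^+$ and a slab of type $(H,0)$ with top $f^-$. Stack these with the slabs, if any, between $f^-$, $f$ and $f^+$. By Lemma \ref{width}, the result contains $f$ as a level at distance at least $\artanh H$ from its boundary. Letting $H\to1$, Proposition \ref{wide} gives (1).
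\end{proof}

Corollary \ref{unique} follows from Theorem \ref{main} and Proposition \ref{least}.

\subsection{The degree of a representation}
We now let both boundary components move. For $H\in(0,1)$, let $\mathcal Z_H$ be the set of pairs of surfaces which bound a slab of type $(H,H)$. These are zeros of $G_{-H}\times G_H$. As before, they form a relatively open set, which is compact over each compact subinterval of $(0,1)$.

\begin{definition}[Degree]
We let $d(\rho)\in\mathbb Z/2$ be the degree of $\mathcal Z_H$. It does not depend on $H\in(0,1)$.
\end{definition}

\begin{lemma}\label{count}
Suppose that all minimal surfaces for $\rho$ are nondegenerate. Then the numbers $s$ and $p$ of Theorem \ref{parity} are finite, and $d(\rho)\equiv s+p \pmod 2$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ consist of the pairs of minimal surfaces which bound a slab, together with the pairs $(f,f)$ with $f$ a stable minimal surface. These two kinds are distinct, since $V(f,f)=0$.

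By the implicit function theorem, each element of $\mathcal K$ deforms, for small $H>0$, to a unique nearby pair with mean curvatures $-H$ and $H$. The surfaces in this pair are nondegenerate, and they bound a slab. For the first kind this follows from openness. For the second kind, the two surfaces are the graphs of $\pm2H(-L)^{-1}1+O(H^2)$, and $(-L)^{-1}1>0$.

Given a sequence in $\mathcal K$, apply Theorem \ref{compact} to sufficiently small deformations of its terms. This shows that a subsequence converges to a pair of minimal surfaces. Nondegenerate minimal surfaces are isolated, so $\mathcal K$ is finite.

By Theorem \ref{compact} again, as $H\to0$ the elements of $\mathcal Z_H$ accumulate only on $\mathcal K$. Hence for small $H$ the set $\mathcal Z_H$ consists of exactly $s+p$ nondegenerate zeros.
\end{proof}

\begin{theorem}[Parity]\label{degree}
A representation $\rho$ satisfying Bowditch's condition is quasifuchsian if and only if $d(\rho)=1$.
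\end{theorem}
\begin{proof}
Suppose that $d(\rho)=1$. Then there is a slab $N$ of type $(H,H)$ for every $H\in(0,1)$. Its boundary is strictly mean convex. So the isotopy class of $S\times\{1/2\}$ contains an embedded minimal surface in the interior of $N$ \cite{MSY,HS}. This surface divides $N$ into slabs of types $(H,0)$ and $(0,H)$. By Lemma \ref{width} its distance from $\partial N$ is at least $\artanh H$. Hence $\rho$ is quasifuchsian by Proposition \ref{wide}.

Conversely, suppose that $\rho\in\QF$, and join it to a Fuchsian representation by a smooth path in $\QF$. Regard this path as a family of metrics on $S\times\mathbb R$, and fix $H$. By the last sentence of Theorem \ref{compact}, the degree of $\mathcal Z_H$ is constant along the path. In the Fuchsian case the maximum principle shows that the only minimal surface is the totally geodesic one, for which $L=\Delta-2$. Thus $s=1$ and $p=0$, and Lemma \ref{count} gives $d(\rho)=1$.
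\end{proof}

Theorem \ref{parity} follows from Theorem \ref{degree} and Lemma \ref{count}.

\section{Applications}

\subsection{Energy and grafting}
For a weighted multicurve $\lambda$ with integer weights, possibly empty, let $\Psi_\lambda$ be the grafting map on $\QF$ considered in \cite{It}. Let $\hol$ be the holonomy map on the space of projective structures. By the \emph{energy function} of $\rho$ we mean the energy of the equivariant harmonic map, as a function on $T(S)$.

\begin{corollary}
Let $\mathcal C\subset R(S)$ be a connected set of representations satisfying Bowditch's condition. Suppose that the energy function of one of its elements has only one critical point. Then $\mathcal C\subset\QF$. In particular, for every $\rho\in\mathcal C$, the fiber $\hol^{-1}(\rho)$ consists exactly of the graftings $\Psi_\lambda(\rho)$.
\end{corollary}
\begin{proof}
The conformal structure of a minimal surface is a critical point of the energy function, and it determines the surface. So the given element is quasifuchsian by Corollary \ref{unique}. The set $\mathcal C\cap\QF$ is open in $\mathcal C$. It is also closed, by Lemma \ref{basic}, because a limit of quasifuchsian representations is discrete and faithful \cite{Jo}. The last assertion is Goldman's theorem \cite{Go1}.
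\end{proof}

\subsection{Minimal surfaces in hyperbolic $3$-manifolds}
Freedman, Hass and Scott \cite{FHS} showed that a $\pi_1$-injective two-sided surface of least area lifts to an embedding in the corresponding cover. For holonomy satisfying \eqref{B}, Theorem \ref{main} gives a counterpart which assumes neither $\pi_1$-injectivity nor global minimality.

\begin{corollary}
Let $M$ be a complete oriented hyperbolic $3$-manifold. Let $\varphi:S\to M$ be an immersion which locally minimizes area and whose holonomy satisfies Bowditch's condition. Then at least one of the following holds.
\begin{enumerate}
\item $\varphi$ is $\pi_1$-injective, its image group is quasifuchsian, and $\varphi$ lifts to an embedding in the corresponding cover of $M$.
\item $\varphi$ extends to an immersion $S\times[0,1]\to M$ whose other boundary component is a minimal surface that does not locally minimize area.
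\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to the lift of $\varphi$ to the universal covers, and project to $M$.
\end{proof}

\end{document}
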